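# A short proof that cyclotomic Miura opers form the fixed locus of a flag variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacroix and Vicedo proved that the cyclotomic Miura opers over a given monodromy-free cyclotomic oper form the fixed locus of an automorphism of the flag variety. We derive this, for rational coweights, from the Bruhat decomposition and basic facts about linear differential equations. We assume neither the non-cyclotomic theorem nor the Drinfeld–Sokolov normal form. We also find the residue on every cell, which proves a corrected form of a statement that Lacroix and Vicedo expected.

## 1. The theorem

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and Chevalley generators $E_i,\check\alpha_i,F_i$ ($i\in I$). Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$, $\mathfrak b_-=\mathfrak h\oplus\mathfrak n_-$ and $p=\sum_iF_i$. Define $\check\rho\in\mathfrak h$ by $\alpha_i(\check\rho)=1$.

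Let $G$ be the adjoint group, with subgroups $H,N,N_-,B_-$, Weyl group $W$ and representatives $\dot w$. Let $X=G/B_-$ be the flag variety, with base point $o$. An integral coweight $\mu$ gives a homomorphism $c\mapsto c^\mu$ from $\mathbb C^\times$ to $H$.

A $G$-valued function $g$ acts on connections $d+A\,dt$ by
$$g*A=\operatorname{Ad}_gA-g'g^{-1}.$$
A *solution* of $A$ is a $G$-valued function $Y$ with $Y'Y^{-1}=-A$. Then $gY$ is a solution of $g*A$, and the other solutions of $A$ are the functions $Yx$ with $x\in G$.

Fix a diagram automorphism $\nu$ with $\nu^T=1$ and a primitive $T$-th root of unity $\omega$. Put $\varsigma=\operatorname{Ad}(\omega^{-\check\rho})\circ\nu$. A connection is *cyclotomic* if $\omega A(\omega t)=\varsigma A(t)$. This property is preserved by the group
$$\mathcal N=\{g\in N(\mathbb C(t)) : g(\omega t)=\varsigma g(t)\}.$$

A *Miura oper* is a connection $\nabla=d+(p+u)\,dt$ with $u\in\mathfrak h(\mathbb C(t))$. It is cyclotomic when $\omega u(\omega t)=\nu u(t)$. Fix a cyclotomic Miura oper $\nabla$, and let $\mathcal M$ be the set of Miura opers in the orbit $\mathcal N*\nabla$. These are the cyclotomic Miura opers with the same underlying cyclotomic oper as $\nabla$.

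We make two assumptions.

* **(H1)** We have $u=-\lambda/t+r(t)$, where $r$ is regular at $0$ and each $\alpha_i(\lambda)$ is rational and greater than $-1$. Cyclotomy forces $\nu\lambda=\lambda$.
* **(H2)** The connection is monodromy-free on a cover. That is, for some integer $q\ge1$ with $q\lambda$ integral, its pullback under $t=z^q$ has a solution in $G(K)$, where $K=\mathbb C(z)$.

These include the hypotheses of [LV], where $\lambda$ is dominant (see the remark at the end of §4).

Choose a primitive $qT$-th root of unity $\zeta$ with $\zeta^q=\omega$, and set
$$\eta=q(\lambda+\check\rho),\qquad \vartheta=\operatorname{Ad}(\zeta^{-\eta})\circ\nu,\qquad g_{\rm r}(z)=z^{-q\lambda}g(z^q)z^{q\lambda}.$$
The automorphism $\vartheta$ preserves $H$, $N$ and $B_-$, so it acts on $X$.

**Theorem 1** (Lacroix–Vicedo).

(a) *The formula $\Phi(g*\nabla)=\lim_{z\to0}g_{\rm r}(z)^{-1}o$ gives a well-defined bijection $\Phi:\mathcal M\to X^\vartheta$.*

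(b) *We have $X^\vartheta=\bigsqcup_{w\in W^\nu}N^\vartheta\dot wo$.*

(c) *For $g*\nabla\in\mathcal M$ the following are equivalent: its residue at $0$ equals that of $\nabla$; $g_{\rm r}$ is regular at $0$; $\Phi(g*\nabla)\in N^\vartheta o$. The map $g*\nabla\mapsto g_{\rm r}(0)$ identifies these Miura opers with $N^\vartheta$.*

(d) *In the Mukhin–Varchenko coordinates, recalled in §5, $\mathcal M$ is a projective variety and $\Phi$ is an isomorphism of varieties.*

Write $w\cdot\lambda=w(\lambda+\check\rho)-\check\rho$. We also prove the following supplement, which is not needed for Theorem 1.

**Theorem 2.** *For $w\in W^\nu$, the elements of $\mathcal M$ with residue $-(w\cdot\lambda)$ at $0$ correspond under $\Phi$ to the cell $N^\vartheta\dot w^{-1}o$.*

## 2. Previous work and what is new

The non-cyclotomic theorem is due to Mukhin and Varchenko [MV, §4], who use iterated Riccati equations, and to Frenkel [F], who uses horizontal Borel reductions. Frenkel's approach needs the fact that a horizontal flag is generically opposite to the oper flag. For this fact see also [FG, Lemma 3.2.1], where I recall the proof being credited to Drinfeld. The short Bruhat argument for it that we reproduce is in [BSZ, Theorem 2.3].

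The only proof of the cyclotomic theorem that I know is in [LV]. In the numbering of the arXiv version, it has these ingredients:

* the theorem of [MV], quoted for $\lambda=0$ and stated to extend by similar arguments (Theorem 6.3);
* the Drinfeld–Sokolov normal form [DS], built by induction from the principal $\mathfrak{sl}_2$, to show that the gauge action is free (Theorem 4.5);
* a separate construction on the big cell (Theorem 6.2), adapted afterwards to rational $\lambda$ (§6.2);
* equivariance arguments (Theorems 6.5 and 6.8).

Replacing the first ingredient by [F] and [BSZ] shortens this route but leaves the others in place.

The present proof makes two further simplifications.

1. **Freeness follows from genericity.** A gauge transformation that fixes the connection fixes a horizontal flag. That flag lies in the big cell, where $N$ acts freely. This removes the normal form and all $\mathfrak{sl}_2$-theory.
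2. **One identity does the remaining work.** We construct $\Phi^{-1}$ on all of $X$ at once, by equation (1) below. The bijection, the limit formula, equivariance and the big cell are read off from it. No density or closure argument is needed, and rational $\lambda$ is not a separate case.

The regularisation $g_{\rm r}$, the automorphism $\vartheta$, the symmetry (4) and the argument for (b) are taken from [LV].

For $T=1$ and integral $\lambda$, Theorem 2 is due to Frenkel and Gaitsgory [F, §2], [FG, §3]. The cyclotomic statement is given as an expectation in the introduction of [LV], with $\dot w$ in place of $\dot w^{-1}$. We show in §6 that the inverse is necessary.

## 3. The main lemma

We use the Bruhat decomposition [B, 14.12] in the following form. The group $G$ is the disjoint union of the locally closed sets $N\dot wB_-$, and $NB_-$ is open. With $N_w=N\cap\dot wN\dot w^{-1}$, the map
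$$N_w\times B_-\to N\dot wB_-,\qquad (n,b)\mapsto n\dot wb,$$
is an isomorphism of varieties. A rational map from $\mathbb P^1$ to $G$ sends all but finitely many points into one cell. Hence $G(K)=\bigsqcup_wN(K)\dot wB_-(K)$.

Let $P=\sum_if_iF_i$ with all $f_i\in K^\times$. The gauge action of $N(K)$ preserves $P+\mathfrak b(K)$, because $[\mathfrak n,F_i]\subset\mathfrak b$.

**Lemma 3.** *Let $A\in P+\mathfrak b(K)$ have a solution $Y\in G(K)$.*

(i) *For every $\xi\in X$ there is a unique $n_\xi\in N(K)$ such that*
$$n_\xi(z)^{-1}o=Y(z)\,\xi. \tag{1}$$

(ii) *For $n\in N(K)$, we have $n*A\in P+\mathfrak h(K)$ if and only if $n=n_\xi$ for some $\xi$, necessarily unique.*

(iii) *The map $n\mapsto n*A$ is injective on $N(K)$.*

*Proof.* (i) Write $\xi=xo$ and $Yx=n^{-1}\dot wb$ with $n\in N(K)$ and $b\in B_-(K)$. Then $\dot wb$ is a solution of $n*A$, so
$$n*A=-\operatorname{Ad}_{\dot w}(b'b^{-1})\in\operatorname{Ad}_{\dot w}\mathfrak b_-(K).$$
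Every $F_i$ occurs in $n*A$ with nonzero coefficient. So $w^{-1}\alpha_i>0$ for all $i$, and $w=1$. This proves existence. Uniqueness holds because $N\cap B_-=1$.

(ii) The condition on $n*A$ is equivalent to $n*A\in\mathfrak b_-(K)$. This holds exactly when $n*A$ has a local solution with values in $B_-$. Its solutions are the functions $nYx$, and $nYx$ has values in $B_-$ exactly when $n=n_{xo}$. By (1), $n_\xi$ determines $\xi$.

(iii) It suffices to show that $n*A=A$ implies $n=1$. In that case $nY=Yc$ for some $c\in G$. Evaluating at a general point shows that $c$ is conjugate to an element of $N$. Since $N$ fixes the flag $\dot w_0o$, where $w_0$ is the longest element, $c$ fixes some flag $\xi$. Then $n$ fixes $Y\xi=n_\xi^{-1}o$. Since $N$ acts freely on $No$, we get $n=1$. ∎

## 4. Proof of Theorem 1(a)–(c)

**Regularisation.** Pull $\nabla$ back by $t=z^q$ and apply the gauge transformation $z^{-q\lambda}$. The result is $d+A\,dz$, where
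$$A=P+a,\qquad P=\sum_iq\,z^{\alpha_i(\eta)-1}F_i,\qquad a=q\,z^{q-1}r(z^q).$$
Each $\alpha_i(\eta)$ is a positive integer, so $A$ is regular at $0$. By (H2) it has a solution $Y\in G(K)$, which we normalise by $Y(0)=1$. We apply Lemma 3 to this $A$ and $Y$.

The same operation takes $g*\nabla$ to $d+(g_{\rm r}*A)\,dz$. Thus $g*\nabla$ is a Miura oper $d+(p+\tilde u)\,dt$ exactly when $g_{\rm r}*A=P+\tilde a$ with $\tilde a\in\mathfrak h(K)$. In that case
$$(\tilde u-u)\,dt=(\tilde a-a)\,dz. \tag{2}$$

The map $g\mapsto g_{\rm r}$ identifies $\mathcal N$ with the group of $n\in N(K)$ satisfying
$$n(\zeta z)=\vartheta n(z). \tag{3}$$
Indeed, for $\tilde g=z^{q\lambda}nz^{-q\lambda}$, condition (3) reads $\tilde g(\zeta z)=\varsigma\tilde g(z)$. Iterating it $T$ times gives $\tilde g(\zeta^Tz)=\tilde g(z)$. So $\tilde g$ is a rational function of $t=z^q$, and the condition becomes the definition of $\mathcal N$.

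Finally, $\vartheta F_i=\zeta^{\alpha_i(\eta)}F_{\nu(i)}$ and $\zeta a(\zeta z)=\nu a(z)$, so $\zeta A(\zeta z)=\vartheta A(z)$. Therefore
$$Y(\zeta z)=\vartheta Y(z), \tag{4}$$
since both sides solve the same equation and equal $1$ at $z=0$.

**(a)** Applying $\vartheta$ to (1) and using (4) gives
$$\vartheta n_\xi(z)=n_{\vartheta\xi}(\zeta z).$$
So $n_\xi$ satisfies (3) if and only if $n_{\vartheta\xi}=n_\xi$, that is, $\vartheta\xi=\xi$. By Lemma 3(ii) and (iii), the relation $g_{\rm r}=n_\xi$ is therefore a bijection between the elements $g*\nabla\in\mathcal M$ and the flags $\xi\in X^\vartheta$. It equals $\Phi$, because $g_{\rm r}(z)^{-1}o=Y(z)\xi$ tends to $\xi$ as $z\to0$.

**(b)** The automorphism $\vartheta$ sends the cell $N\dot wo$ to the cell indexed by $\nu w\nu^{-1}$. So fixed points occur only for $w\in W^\nu$. For such $w$, it fixes $\dot wo$ and preserves $N_w$. Since $n\mapsto n\dot wo$ is an isomorphism from $N_w$ onto the cell, the fixed points in the cell form $N_w^\vartheta\dot wo=N^\vartheta\dot wo$.

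**(c)** Let $\tau:NHN_-\to H$ be the projection. For $\xi=xo$, write $n_\xi*A=P+a_\xi$. This connection has the solution $n_\xi Yx\in B_-(K)$. Projecting to $H$ gives
$$a_\xi=-k'k^{-1},\qquad k=\tau(Yx)\in H(K). \tag{5}$$
In particular $a_\xi$ has at most a simple pole at $0$.

Now let $g_{\rm r}=n_\xi$. By (2), $g*\nabla$ has the same residue as $\nabla$ exactly when $P+a_\xi$ is regular at $0$. This holds exactly when its solution $n_\xi Y$, or equivalently $n_\xi$, is regular at $0$.

The map $n\mapsto n^{-1}o$ is an open embedding of $N$ in $X$. So by (1), $n_\xi$ is regular at $0$ exactly when $\xi\in No$, and then $\xi=n_\xi(0)^{-1}o$. Since $No\cap X^\vartheta=N^\vartheta o$, this proves (c). ∎

**Remark on (H2).** In [LV], $u$ is a sum of simple poles with integral residues away from $0$, and the monodromy is trivial on a finite cover. This implies (H2), as follows. The local monodromy at a nonzero finite pole has finite order. It is also unipotent, since it lies in $B_-$ and has trivial image in $H$. So it is trivial. As $A$ is regular at $z=0$, its solutions are single-valued. All singularities are regular (at infinity, apply $t^{\check\rho}$ to $\nabla$). The solutions therefore have moderate growth and are rational.

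## 5. The variety structure: proof of Theorem 1(d)

We will see that each element of $\mathcal M$ has the form
$$\nabla+\sum_i\check\alpha_i\,d\log y_i,\qquad y_i\in K^\times.$$
The $y_i$ are unique up to scalars, and we regard them as points of the complex projective space $\mathbb P(K)$. These are the coordinates of [MV], divided by the fixed polynomials attached there to $\nabla$. It suffices to show that $\xi\mapsto(y_i)$ extends to a closed embedding of all of $X$.

**The map is an injective morphism.** Let $\tilde G$ be the simply connected cover of $G$, and regard $N$ and $N_-$ as subgroups of it. Let $\varpi_i$ be the fundamental weights. The irreducible representation with lowest weight $-\varpi_i$ has a matrix coefficient $\Delta_i$ satisfying $\Delta_i(nhn_-)=h^{-\varpi_i}$.

Since $A\in\mathfrak b_-(K)$ and $Y(0)=1$, we can write $Y=hU$ with $h\in H(K)$ and $U\in N_-(K)$. For $x\in\tilde G$ and $\xi=xo$, put $y_i=\Delta_i(Ux)$. By Lemma 3(i), $y_i\neq0$ and
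$$\tau(Yx)=h\prod_iy_i^{-\check\alpha_i}.$$
So (5) gives $a_\xi=a+\sum_i(y_i'/y_i)\check\alpha_i$, which by (2) is the form claimed.

The $y_i$ lie in a fixed finite-dimensional subspace $L\subset K$ and depend regularly on $x$. Up to scalars they depend only on $\xi$. They therefore define a morphism $y:X\to\mathbb P(L)^I$. It is injective, because $a_\xi$ determines $\xi$ by Lemma 3.

**Its differential is injective.** First, $\operatorname{ad}p$ is injective on $\mathfrak n$. Indeed, if $m\in\mathfrak n$ commutes with $p$, then $e^m*p=p$. Lemma 3(iii), applied to $p$ and its solution $e^{-zp}$, gives $m=0$. Since $P(z)$ is $H$-conjugate to $p$ for $z\ne0$, the map $\operatorname{ad}P$ is injective on $\mathfrak n(K)$.

Suppose that $dy$ kills the tangent vector at $\varepsilon=0$ to the curve $xe^{\varepsilon Z}o$, where $Z\in\mathfrak g$. Put $b=n_\xi Yx\in B_-(K)$, and decompose $V=\operatorname{Ad}_bZ=\sum_jV_j$ by root height. We have
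$$\tau(Yxe^{\varepsilon Z})=\tau(e^{\varepsilon V})\,\tau(b),\qquad\text{so}\qquad \partial_\varepsilon\log y_i\big|_{\varepsilon=0}=-\varpi_i(V_0).$$
Our assumption thus says that $V_0$ is independent of $z$.

Since $b$ is a solution of $P+a_\xi$, we have $V'+[P+a_\xi,V]=0$, that is,
$$V_j'+[a_\xi,V_j]+[P,V_{j+1}]=0 .$$
Taking $j=0,1,\dots$ in turn gives $V_1=V_2=\dots=0$. Hence $V\in\mathfrak b_-(K)$ and $Z\in\mathfrak b_-$, so the tangent vector is zero.

An injective morphism of complex projective varieties with injective differentials is a closed embedding [H, Lecture 14]. This completes the proof of Theorem 1. ∎

## 6. The residue on each cell: proof of Theorem 2

We rescale the coordinate, a device I recall from [F, §2]. The function
$$Y_\varepsilon(z)=\varepsilon^\eta\,Y(\varepsilon z)\,\varepsilon^{-\eta}$$
is the solution of $P(z)+\varepsilon a(\varepsilon z)$ with value $1$ at $0$. As $\varepsilon\to0$, it converges to the solution $Y_0$ of $P$ with $Y_0(0)=1$. This solution is polynomial, because $P$ is an $\mathfrak n_-$-valued polynomial and so its Picard iteration terminates.

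Let $\xi=n\dot wo\in X^\vartheta$ with $n\in N$, and put $k=\tau(Yn\dot w)$. Lemma 3(i), applied to $P$ and $Y_0$, gives a point $z_0\neq0$ with $Y_0(z_0)\dot w\in NB_-$. Also $\varepsilon^\eta n\varepsilon^{-\eta}\to1$, since all $\alpha_i(\eta)$ are positive. Hence
$$\varepsilon^{\eta-w^{-1}\eta}\,k(\varepsilon z_0)=\tau\big(Y_\varepsilon(z_0)\cdot\varepsilon^\eta n\varepsilon^{-\eta}\cdot\dot w\big)\longrightarrow\tau\big(Y_0(z_0)\dot w\big)\in H.$$

So $z^{\eta-w^{-1}\eta}k(z)$ is regular at $0$ as an $H$-valued function. By (5), $a_\xi\,dz$ has residue $\eta-w^{-1}\eta$. Pullback by $t=z^q$ multiplies residues by $q$. So by (2), the residue of $\Phi^{-1}(\xi)$ at $t=0$ is
$$-\lambda+\frac{\eta-w^{-1}\eta}{q}=-(w^{-1}\cdot\lambda).$$
These values are distinct for distinct $w$, because $\lambda+\check\rho$ is strictly dominant. Theorem 1(b) now gives the result. ∎

**The inverse is necessary.** Take $\mathfrak g=\mathfrak{sl}_3$, $\nu=1$, $T=2$ and $u=-\lambda/t$, with $\alpha_1(\lambda)=1$ and $\alpha_2(\lambda)=0$. With $q=1$ we have $A=P$, so (H2) holds. For the simple reflections $s_1,s_2$ we find
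$$N^\vartheta=N_{s_2s_1}=\exp(\mathbb CE_1),\qquad N_{s_1s_2}=\exp(\mathbb CE_2).$$
The elements of $\mathcal M$ with residue $-(s_1s_2\cdot\lambda)$ therefore form an affine line, whereas the cell $N^\vartheta\dot s_1\dot s_2o$ is a point.

## References

[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[BSZ] T. J. Brinson, D. S. Sage and A. M. Zeitlin, *Opers on the projective line, Wronskian relations, and the Bethe Ansatz*, arXiv:2112.02711.

[DS] V. Drinfeld and V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. 30 (1985), 1975–2036.

[F] E. Frenkel, *Opers on the projective line, flag manifolds and Bethe Ansatz*, Mosc. Math. J. 4 (2004), 655–705; arXiv:math/0308269.

[FG] E. Frenkel and D. Gaitsgory, *Local geometric Langlands correspondence and affine Kac–Moody algebras*, arXiv:math/0508382.

[H] J. Harris, *Algebraic Geometry: A First Course*, Graduate Texts in Mathematics 133, Springer, 1992.

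[LV] S. Lacroix and B. Vicedo, *Cyclotomic Gaudin models, Miura opers and flag varieties*, Ann. Henri Poincaré 19 (2018), 71–139; arXiv:1607.07397.

[MV] E. Mukhin and A. Varchenko, *Miura opers and critical points of master functions*, arXiv:math/0312406.
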